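# Screening of the growth activity in a porous Hele-Shaw cell: optimal bounds and an algebraic tail

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically where a viscous finger grows during drainage of a two-dimensional porous medium. Experiments and simulations find an invasion probability density $\phi$ that decays exponentially with the distance $z$ behind the leading tip, on a length that does not vary with the capillary number $C_a$. We treat a pore network with capillary thresholds, without mean-field approximation. For every cluster and every set of thresholds, the integrated squared difference between the cumulative activity and that of harmonic measure is at most a length $\ell_c\propto 1/C_a$. In a cell of width $W$ with uniform conductances, the activity is screened on a length of at most $2W/\pi$, up to a remainder of order $\ell_c/z$. These bounds are optimal. For independent, uniformly distributed thresholds, we show that the exponential law ultimately fails on any cluster that leaves a gap open. The mean activity then decays as $z^{-3}$. For regular gaps we obtain its exact amplitude and the law of its fluctuations from the convex hull of the thresholds.

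## I. Introduction

Air that displaces a viscous wetting liquid from a porous medium advances as a branched finger. Its shape depends on the capillary number $C_a=\mu v_fa^2/(\gamma\kappa)$, where $\mu$ is the liquid viscosity, $v_f$ the filtration speed, $a$ the pore size, $\gamma$ the interface tension and $\kappa$ the permeability. Slow displacements resemble invasion percolation, and fast ones resemble diffusion limited aggregation (DLA) [2,3].

Løvoll *et al.* [1] measured the invasion probability density $\phi(z)$ between these limits. They found a roughly exponential decay whose length $\lambda$ did not change with $C_a$: $\lambda=54\pm10$ mm for $W=430$ mm, and $34\pm5$ mm for $W=215$ mm. Averaging over the thresholds at fixed pressure, they also obtained a growth rate quadratic in the local pressure drop. Toussaint *et al.* [4] collapsed the profiles as functions of $z/W$. They argued from the quadratic law that large scales follow the dielectric breakdown model (DBM) [5] with $\eta=2$, in which growth is proportional to the square of harmonic measure. The network simulations of Sinha *et al.* [6] confirmed the $C_a$-independent screening length and gave a $C_a$-dependent local growth exponent. The screening law is an observation in all three studies, and to our knowledge it has not been derived in the presence of thresholds.

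The related rigorous results concern other boundary conditions. Without thresholds, screening follows from the estimates of Beurling and Carleman [7], or from the energy method used for Saint-Venant's principle [8]. We adapt Carleman's argument and the energy method below. Horgan and Payne [9] showed that a deterministic nonlinear boundary condition on a cylinder can make the decay algebraic. Bounds are also known for Robin harmonic measure [10] and for the radius of DBM clusters [11].

In this study we keep each threshold and solve for the pressure that the thresholds produce. We show that the activity is close to harmonic measure, Eq. (6), and that it is screened on the scale of the cell width, Eq. (9). Both results hold at every instant, in any quenched medium. We then use the threshold statistics assumed in Refs. [1,4] to find the decay far behind the tip, Eqs. (14) and (19).

Section II defines the model, Sec. III contains the results and their derivations, and Sec. IV discusses what remains open.

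## II. Model and method

The cell is a square network of pores, $W\ge2$ columns wide, with impermeable side walls. Lengths are in units of $a$. Each throat $e$ has a conductance $g_e\in[g_-,g_+]$, and we write $\chi=g_+/g_-$.

Rows are labelled by their depth $z$ behind the most advanced invaded pore. The inlet is the row $z=L$. The outlet is a row of depth $-2$ or less. It is at uniform pressure and is treated as a single node $o$, from which liquid is withdrawn at the rate $Q$.

The air is inviscid, at pressure $P_0$, and every air-filled pore is connected to the inlet through air. The cluster is otherwise arbitrary. Trapped liquid does not move, and "liquid pore" will mean a pore connected to the outlet through liquid.

An *interface throat* $e$ joins an air-filled pore to a liquid pore $x_e$, and its depth is that of $x_e$. Its threshold is $P_t^{\min}+p_e$, with $0\le p_e\le W_c$. Let $P$ be the liquid pressure and $u=P_0-P_t^{\min}-P$. As in Ref. [1], the throat is invaded at the rate

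$$q_e=g_e\,[u(x_e)-p_e]_+ ,\tag{1}$$

where $[t]_+=\max(t,0)$. We call it *active* if $q_e>0$. Conservation of volume reads

$$\Delta u(x)=\sum_{e:\,x_e=x}q_e\quad(x\ne o),\qquad \Delta u(o)=-Q .\tag{2}$$

Here $\Delta u(x)=\sum_{x'} g_{xx'}[u(x')-u(x)]$, summed over liquid neighbours. The dissipation in the liquid is

$$\mathcal D(u)=\sum_{xx'}g_{xx'}[u(x)-u(x')]^2=-\sum_xu\,\Delta u .$$

Equations (1) and (2) have a unique solution, the minimizer of the convex function $\frac12\mathcal D(u)+\frac12\sum_eg_e[u(x_e)-p_e]_+^2-Qu(o)$.

We use three elementary facts.

(a) Since $\Delta u\ge0$ away from $o$, the maximum of $u$ on a set of pores bounds $u$ on everything that this set separates from the outlet. The minimum of $u$ is attained at an active throat, so $u>0$.

(b) Liquid flows towards larger $u$. Summing Eq. (2) over the set $\{u\le u(x)\}$ shows that a throat leaving $x$ carries at most the total rate of the active throats in that set. In particular, no throat carries more than $Q$.

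(c) For any functions $v$ and $\zeta$, expanding the squares gives Caccioppoli's identity,

$$\mathcal D(\zeta v)+\sum_x\zeta^2v\,\Delta v=\sum_{xx'}g_{xx'}\,v(x)v(x')\,[\zeta(x)-\zeta(x')]^2 .\tag{3}$$

Finally, a *run* is a maximal horizontal sequence of liquid pores. Every row $z\ge0$ contains air, so every run in such a row ends at an interface throat on at least one side.

## III. Results

Part A concerns arbitrary thresholds and the active zone. Part B concerns random thresholds and the region far behind the tip.

### A. Growth activity, harmonic measure and the width of the cell

#### 1. Definition of the activity and of the length $\ell_c$

Let $\phi(z)$ be the fraction of $Q$ that passes through the interface throats of depth $z$, and set

$$\Phi(z)=\sum_{k<z}\phi(k),\qquad T(z)=1-\Phi(z).\tag{4}$$

Then $QT(z)$ is the net flow of liquid from row $z$ to row $z-1$. The time average of $\phi$ is the quantity measured in Ref. [1].

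An index $0$ refers to the same cluster with all $p_e=0$. The fractions $q^0_e/Q$ form the harmonic measure of the cluster seen from the outlet, and they do not depend on $Q$.

The thresholds will enter through the length

$$\ell_c=\frac{Wg_+W_c}{Q}.\tag{5}$$

For a uniform medium, in physical units, $\ell_c=\kappa W_c/(\mu v_f)=(W_ca/\gamma)\,a/C_a$. It is thus proportional to the crossover length of Ref. [4].

#### 2. The activity compared with harmonic measure

*For every cluster, every set of thresholds and every flow rate,*

$$\sum_z\,[\Phi(z)-\Phi_0(z)]^2\le\ell_c .\tag{6}$$

To prove this, put $v=u-u_0$ and $\delta q_e=q_e-q_e^0$. Multiplying the difference of the two Eqs. (2) by $v$ and summing gives

$$\mathcal D(v)+\sum_ev(x_e)\,\delta q_e=0 .$$

By Eq. (1), $v(x_e)=r_e+\delta q_e/g_e$, where $r_e=\min[u(x_e),p_e]$ lies in $[0,W_c]$. Hence

$$\mathcal D(v)+\sum_e\frac{\delta q_e^2}{g_e}=\sum_er_e(q^0_e-q_e)\le W_cQ .\tag{7}$$

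The difference $Q[T(z)-T_0(z)]$ is the flow of $v$ through at most $W$ vertical throats. By the Cauchy–Schwarz inequality, its square is at most $Wg_+$ times their contribution to $\mathcal D(v)$. Summing over $z$ gives Eq. (6).

The same estimate controls the activity in two dimensions. For any function $F$ of position, $\sum_eF(x_e)\,\delta q_e=\sum_xF\Delta v$, so that

$$\Big|\sum_eF(x_e)\,\frac{q_e-q_e^0}{Q}\Big|\le\Big[\frac{\ell_c}{W}\,\frac{\mathcal D(F)}{g_+}\Big]^{1/2}.\tag{8}$$

For a smooth window $F$ of fixed shape, $\mathcal D(F)/g_+$ is bounded independently of its size. The share of the growth that falls in the window therefore equals its harmonic measure, up to an error of order $(\ell_c/W)^{1/2}$.

On a given cluster, the activity on the scale $W$ is thus independent of $C_a$ and of the thresholds once $\ell_c\ll W$. This proves, with an error bound, the criterion $C_a>a/W$ estimated in Ref. [1].

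At any fixed $C_a$, the invaded volume in a wide cell is consequently distributed according to the *first* power of harmonic measure. The DBM rule with $\eta=2$ gives a different distribution, which decays twice as fast beside a straight finger. A local quadratic law does not carry over to large scales, because the pressure adjusts to the thresholds. This conclusion concerns volume. The envelope of the cluster may still advance nonlinearly if the local saturation depends on the local flux.

#### 3. The screening length

Let $b\ge2$ be an integer such that no run behind the tip has more than $b-1$ pores. The choice $b=W$ is always allowed. Define $\Lambda=2b\sqrt\chi/\pi$.

*If the conductances are equal, then for every cluster, every set of thresholds and all integers $0\le y<z$,*

$$1-\Phi(z)\le\frac1{\cosh(y/\Lambda)}+\frac{\ell_c}{z-y},\qquad \Lambda=\frac{2b}{\pi}\le\frac{2W}{\pi}.\tag{9}$$

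*For unequal conductances and $y\ge b$, the bound holds with the first term replaced by $[\chi W/(z-y)]^{1/2}e^{-(y-b)/\Lambda}$.*

We first reduce the problem to a linear one. Call an interface throat *shallow* if its depth is at most $y$. Among the functions equal to $1$ at depths $\ge z$, let $\psi$ minimize

$$\mathcal C=\mathcal D(\psi)+\sum_{\rm shallow}g_e\psi(x_e)^2 .$$

Then $0\le\psi\le1$, and $\Delta\psi\le0$ at depths $\ge z$. At all other nodes, including $o$, $\Delta\psi(x)$ is the sum of $g_e\psi(x)$ over the shallow throats at $x$. Summation by parts gives $\mathcal C=\sum_{\rm shallow}g_e\psi(x_e)$. A trial function rising linearly from $0$ at row $y$ to $1$ at row $z$ gives $\mathcal C\le Wg_+/(z-y)$.

Now use $\sum\psi\Delta u=\sum u\Delta\psi$, together with $u>0$ and $g_eu(x_e)\le q_e+g_eW_c$:

$$\sum_eq_e\psi(x_e)-Q\psi(o)\le\sum_{\rm shallow}\psi(x_e)\,(q_e+g_eW_c).$$

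The shallow rates cancel, and the remaining sum on the left is at least $QT(z)$. Therefore

$$T(z)\le\psi(o)+\frac{\ell_c}{z-y}.\tag{10}$$

It remains to bound $\psi(o)$. Extend $\psi$ by zero outside the liquid. It then satisfies the Laplace equation of the full network at every liquid pore of depth $\le y$. Let $m_k$ be its Euclidean norm on row $k$.

On a run of at most $b-1$ pores with a zero at one end, the lowest eigenvalue of the one-dimensional Laplacian is at least $\nu=4\sin^2[\pi/(4b-2)]$. For $b\ge2$ we have $2\sin[\pi/(4b-2)]\ge\sinh[\pi/(2b)]$. By convexity of $\sinh$, it follows that

$$\nu/\chi\ge\sinh^2(1/\Lambda)\ge2\cosh(1/\Lambda)-2 .\tag{11}$$

For equal conductances, multiply the Laplace equation by $\psi$, sum over row $k$, and apply the Cauchy–Schwarz inequality. This gives

$$m_{k+1}+m_{k-1}\ge2\cosh(1/\Lambda)\,m_k\qquad(0\le k\le y).$$

Between the outlet and the tip it gives $m_{k+1}+m_{k-1}\ge2m_k$. The outlet row has norm $\sqrt W\psi(o)$. Since $\Delta\psi(o)=0$, the next row has mean $\psi(o)$, so its norm is no smaller. Thus $m_0\ge m_{-1}\ge\sqrt W\psi(o)$. Comparison with the solution $\cosh[(k+\frac12)/\Lambda]$ of the recurrence yields

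$$\sqrt W\ge m_y\ge\sqrt W\,\psi(o)\cosh(y/\Lambda),$$

and Eq. (9) follows.

For unequal conductances, let $H_k$ be the dissipation of the extended $\psi$ in the horizontal throats of row $k$. Let $V_k$ be its dissipation between rows $k$ and $k+1$. Put $\mathcal E_k=\sum_{i<k}(H_i+V_i)$ and $s=\sinh(1/\Lambda)$. For $0\le k<y$, summation by parts over the rows up to $k$, together with $H_k\ge g_-\nu m_k^2$, gives

$$\mathcal E_k+H_k\le m_k\,(g_+V_k)^{1/2}\le(H_kV_k)^{1/2}/s .$$

Consequently,

$$\mathcal E_{k+1}\ge\mathcal E_k+H_k+s^2\frac{(\mathcal E_k+H_k)^2}{H_k}\ge\big(s+\sqrt{1+s^2}\big)^2\mathcal E_k=e^{2/\Lambda}\mathcal E_k .$$

By the maximum principle, each of these rows contains a pore where $\psi\ge\psi(o)$. Hence $H_k\ge g_-\psi(o)^2/b$, and $\mathcal E_b\ge g_-\psi(o)^2$. Since $\mathcal E_y\le\mathcal C$, we obtain

$$\psi(o)^2\le\frac{\chi W}{z-y}\,e^{-2(y-b)/\Lambda},$$

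which completes the proof.

Equation (6), and Eq. (9) with $b=W$, are preserved by averaging over time and over samples. They therefore apply to the averaged profile, without any assumption of stationarity or of constant tip speed.

#### 4. Optimality of the bounds

Take equal conductances $g$ and $W$ a multiple of $b$. Let the cluster be a comb whose base fills row $d+1$ and whose teeth, in columns $1,b+1,2b+1,\dots$, reach row $0$. Give the throats along the base the threshold $p_e=0$, and all others $p_e=W_c$. Consider

$$\underline u=\beta\,(d+1-z),\qquad\beta=\min\Big(\frac{W_c}{d+2},\frac Q{gW}\Big).$$

This function satisfies Eq. (2) with $\ge$ in place of $=$, the rates being computed from $\underline u$.

It follows that $u\ge\underline u$. Indeed, at a positive maximum of $\underline u-u$ we would have $\Delta(\underline u-u)\ge0$. The maximum would then spread to every liquid pore, and at an active throat the inequality would be strict, which is impossible. Adding the rates along the base gives

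$$T(d)\ge\Big(1-\frac1b\Big)\min\Big(1,\frac{\ell_c}{d+2}\Big).\tag{12}$$

For large $b$ and $d$, this matches the second term of Eq. (9), including its coefficient.

Now take $d\simeq\ell_c$ and $1\ll b\ll\ell_c$. Then $T\simeq1$ down to depth $d$, whereas $T_0$ decays within a depth of order $b$. The left side of Eq. (6) is asymptotic to $\ell_c$, so that constant is also optimal.

Finally, let $W_c=0$ and $d\to\infty$. Separation of variables in the gap along the wall gives the decay rate $2\,\mathrm{arsinh}\,\sin[\pi/(4b-2)]\simeq\pi/(2b)$. The constant in $\Lambda=2b/\pi$ therefore cannot be reduced.

For the experiments of Ref. [1], $W_c\simeq200$ Pa gives $\ell_c\simeq3.1\ \mathrm{mm}/C_a$, between about 9 and 220 mm. The condition $\ell_c\ll W$ thus holds well only in the faster runs. A centred finger of width $0.4W$ [4] leaves gaps $b=0.3W$, for which $\Lambda=82$ and $41$ mm in the two cells. The fitted lengths are 54 and 34 mm. This comparison is only indicative, since real gaps fluctuate and widen near the tip.

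### B. The capillary tail of the activity

#### 1. The decay exponent for an arbitrary cluster

We now fix the cluster and draw the thresholds independently from a common distribution on $[0,W_c]$, with

$$\mathrm{Prob}(p_e\le p)\simeq(p/w)^\theta\qquad(p\to0)\tag{13}$$

for some $\theta>0$. The flat distribution of Refs. [1,4] has $\theta=1$ and $w=W_c$. Brackets denote the average over thresholds. The positive constants $c$ and $C$ may depend on $W$, $Q$, $g_\pm$ and the distribution, but not on the cluster, $L$ or $z$.

*For every cluster that has a liquid pore at depth $2z$, with $z\ge1$,*

$$c\,z^{-1-1/\theta}\le\langle1-\Phi(z)\rangle\le C\,z^{-1-1/\theta}.\tag{14}$$

We begin with the lower bound. The flow from row $-1$ to row $-2$ is $Q$, so some pore of row $-2$ has $u\ge Q/(Wg_+)$. Join this pore to row $2z$ by a liquid path lying within rows $-2$ to $2z$. In each row from $z$ to $2z$, choose an interface throat at the end of a run met by the path.

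Let $t$ be the minimum of $Q/(Wg_+)$ and of all thresholds at depth less than $z$. Every active throat in the set $\{u<t\}$ has depth at least $z$. By fact (b), a step from a pore of this set raises $u$ by at most $QT(z)/g_-$.

For a chosen throat $e$ we also have $u(x_e)\le p_e+QT(z)/g_-$. A pore with $u\ge t$ is reached from $x_e$ in fewer than $W(2z+3)$ steps. Hence

$$QT(z)\ge\frac{g_-\,(t-p_e)}{W(2z+3)} .\tag{15}$$

There are at most $4W(z+1)$ throats of depth less than $z$, and there are $z+1$ chosen throats. Put $p=c_1z^{-1/\theta}$ with $c_1$ small. By Eq. (13), with probability at least $c$, all of the former have thresholds above $2p$ and one of the latter has a threshold below $p$. On this event $t-p_e\ge p$, which gives the lower bound.

For the upper bound, let $M(k)$ be the maximum of $u$ at depths $\ge k$. By fact (a), it is attained on row $k$. By fact (b), $M(0)\le M_*=W_c+WQ/g_-$.

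The air is connected to the inlet, so the liquid region is simply connected. The contact between two runs in adjacent rows is a cross-cut of this region. The runs therefore form a tree, rooted at the outlet.

Fix a liquid pore in row $k$ and follow the branch leading to it, starting from its last run in row $0$. This gives runs $R_0,\dots,R_n$, with $n\ge k$, all behind the tip. Let $\bar u_i$ be the maximum of $u$ on $R_i$, and let $\pi_i$ be the threshold of an interface throat at one end of $R_i$.

By fact (a), the function $\omega=\bar u_{i-1}-u$ is nonnegative on $R_i$ and on all its liquid neighbours. Equation (2) at the chosen throat gives $\omega\ge(\bar u_{i-1}-\pi_i)/(4\chi)$ there. At any other pore of $R_i$, it shows that $\omega$ is at least $1/(4\chi)$ times its value at a neighbour. With $c_0=(4\chi)^{-W}$, we obtain

$$\bar u_i\le\bar u_{i-1}-c_0\,[\bar u_{i-1}-\pi_i]_+ .$$

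The right side increases with $\bar u_{i-1}$. Thus $\bar u_i\le Z_i$, where $Z_i$ obeys this recursion with equality and $Z_0=M_*$.

The $\pi_i$ are independent. Given $Z_{i-1}$, the event $\pi_i\le Z_{i-1}/2$ has probability at least $cZ_{i-1}^\theta$, and it reduces $Z_{i-1}$ by a fixed factor. Jensen's inequality then gives

$$\langle Z_i^2\rangle\le\langle Z_{i-1}^2\rangle-c\,\langle Z_{i-1}^2\rangle^{1+\theta/2}.$$

So $\langle Z_i^2\rangle^{-\theta/2}$ grows at least linearly in $i$. Summing over the at most $W$ pores of row $k$, we find

$$\langle M(k)^2\rangle\le Ck^{-2/\theta}.\tag{16}$$

Next apply Eq. (3) to $u$, with $\zeta$ rising linearly from $0$ at row $k$ to $1$ at row $2k$. Since $u(x_e)q_e\ge q_e^2/g_e$, the dissipation beyond row $2k$, interface throats included, is at most $CM(k)^2/k$. This has two consequences:

$$|\text{flow in any throat beyond row }2k|\le\frac{CM(k)}{\sqrt k},\qquad T(3k)\le\frac{CM(k)}k .\tag{17}$$

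The second holds because $T$ is nonincreasing and $\sum_{i=2k+1}^{3k}T(i)^2$ is at most a constant times that dissipation. Equations (16) and (17) give

$$\langle T(z)^2\rangle\le Cz^{-2-2/\theta},\tag{18}$$

which implies the upper bound in Eq. (14).

#### 2. The amplitude and the convex hull of the thresholds

To find the amplitude, consider a semi-infinite cluster cut off at depth $L$, and let $z\to\infty$ with $L/z\to\infty$. A *gap* is an infinite connected component of the liquid lying beyond some fixed row. We call it *regular* if three conditions hold:

1. Any two of its pores in the same row are joined inside it by a path of bounded length.
2. It has asymptotically $fz$ interface throats down to depth $z$.
3. With its interface sealed, a unit flow along it produces a pressure drop $h(x)\simeq z(x)/\sigma$, measured from its first row.

Thus $\Delta h=0$ beyond the first row, and $h\ge0$. Periodic gaps are regular. A straight gap of $n$ pores along a wall has $f=1$ and $\sigma=ng$.

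*Let $J(z)$ be the rate of invasion of a regular gap at depths $\ge z$. Then, in distribution and in mean value,*

$$\frac{f^{1/\theta}z^{1+1/\theta}}{\sigma w}\,J(z)\ \longrightarrow\ S=\big[(1+\theta)\,\xi\,U^{1+\theta}\big]^{1/\theta}.\tag{19}$$

*Here $\xi$ is exponential with mean one, and $U$ is independent of it, with $\mathrm{Prob}(U>t)=(1-t)^\theta$ on $[0,1]$.*

The derivation shows that the pressure follows the lower convex hull of the thresholds. The symbols $O$, $o$ and $\simeq$ below are meant in probability.

Represent each interface throat of the gap by the point

$$X=\sigma h(x_e)/z,\qquad Y=(fz)^{1/\theta}p_e/w .$$

By independence, Eq. (13) and conditions 2 and 3, these points converge to a Poisson process of intensity $dX\,d(Y^\theta)$ in the positive quadrant. Hulls of this kind were studied by Groeneboom [12] and by Baccelli and Tran [13].

Let $Y=A-SX$ be the line carrying the edge of the lower convex hull above $X=1$. Let $X_1<1<X_2$ be the abscissae of the ends of that edge. Only the finitely many points with $X\le A/S+1$ and $Y\le A+1$ can affect the edge, so it is the limit of the corresponding edge at finite $z$.

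There are therefore two throats $e_1$ and $e_2$, at depths $\simeq X_1z$ and $\simeq X_2z$, and numbers $\alpha,\beta>0$ such that

$$p_e\ge\alpha-\beta h(x_e)\tag{20}$$

throughout the gap, with equality at $e_1$ and $e_2$. Moreover,

$$\alpha=O(z^{-1/\theta}),\qquad\beta\simeq S\sigma wf^{-1/\theta}z^{-1-1/\theta}.$$

We show that $J(z)\simeq\beta$ by studying $v=u-\alpha+\beta h$.

First, $v\ge0$ in the gap. Equation (2) gives $u(x)\ge u(x')/(4\chi)$ for neighbouring pores. Following fixed paths from row $-2$, we see that $u$ is bounded below on the first row of the gap by a positive constant. Hence $v>0$ there, since $\alpha\to0$.

Near the cutoff $L$ we have $\beta h>\alpha$, so $v>0$ there too. At an active throat $u>p_e$, so $v>0$ by Eq. (20). At every other pore $\Delta v=0$, and the minimum principle gives the claim.

Second, $v$ is small between $e_1$ and $e_2$. Apply Eqs. (16) and (17) with $k\simeq X_1z/3$. Every flow in this region is then $O(z^{-1/\theta-1/2})$.

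By Eq. (1) and condition 1, $u\le p_{e_i}+O(z^{-1/\theta-1/2})$ on the row of $e_i$ within the gap. By condition 3, $\beta h$ varies by $o(z^{-1/\theta})$ along that row. Hence $v=o(z^{-1/\theta})$ on both rows. Since $\Delta v\ge0$, the same bound holds between them.

Third, apply Eq. (3) to $v$. Take $\zeta$ supported between these two rows, with slope $O(1/z)$, and equal to $1$ on a band around depth $z$ of width proportional to $z$. The dissipation of $v$ in the band is $o(z^{-1-2/\theta})$. The flow of $v$ from row $k$ to row $k-1$ is $J(k)-\beta$, so

$$\sum_{k\in\rm band}[J(k)-\beta]^2=o(z^{-1-2/\theta}).$$

On each side of $z$ there is thus a row where $J=\beta+o(z^{-1-1/\theta})$. Because $J$ is monotone, the same holds at $z$. The convergence of the mean follows from the second-moment bound, Eq. (18).

It remains to find the law of $S$. For $s>0$, we have $S>s$ exactly when the Poisson point minimizing $Y+sX$ has $X>1$.

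The mean number of points with $Y+sX\le m$ is $m^{1+\theta}/[(1+\theta)s]$. The minimum is therefore $m=[(1+\theta)s\xi]^{1/(1+\theta)}$. Given $m$, the abscissa of the minimizing point has a density proportional to $(m-sX)^{\theta-1}$, so $X=mU/s$. The condition $X>1$ becomes $s^\theta<(1+\theta)\xi U^{1+\theta}$, which proves Eq. (19).

The mean of the limit is

$$\langle S\rangle=(1+\theta)^{1/\theta}\,\frac{\Gamma(1+1/\theta)\,\Gamma(2+1/\theta)\,\Gamma(1+\theta)}{\Gamma(2+\theta+1/\theta)} .\tag{21}$$

For the flat distribution, $S=2\xi U^2$ with $U$ uniform, and $\langle S\rangle=2/3$. If all gaps are regular, we conclude that

$$\langle1-\Phi(z)\rangle\simeq\frac{2W_c}{3Qz^2}\sum_{\rm gaps}\frac\sigma f,\qquad\langle\phi(z)\rangle\simeq\frac{4W_c}{3Qz^3}\sum_{\rm gaps}\frac\sigma f .\tag{22}$$

The second formula holds after averaging over windows whose width is a small fixed fraction of $z$.

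The tail is proportional to $1/C_a$. Far behind the tip, the activity is therefore neither exponential nor independent of the capillary number. It also fluctuates from sample to sample by an amount comparable to its mean.

The quadratic closure of Ref. [1] does not capture this regime. Formally, it gives $\sigma u''=fgu^2/(2W_c)$ along a gap, and hence $\phi\propto z^{-4}$. It fails because the deep flow is carried by the few throats on the hull, whose thresholds themselves fix the pressure.

For a straight finger of width $0.4W$ and $\ell_c=50$ mm, Eq. (22) gives $\langle1-\Phi\rangle\approx10^{-4}$ at $z=400$ mm. This is very small, and we do not attribute to it the departure from an exponential that Ref. [1] reports beyond 100 mm.

## IV. Conclusion and prospects

We have derived the screening of the growth activity from the pore-scale flow equations, with the capillary thresholds included. On every cluster, the activity follows harmonic measure up to an error controlled by $\ell_c/W$. For uniform conductances, it is screened within $2/\pi$ times the widest gap, up to a remainder of order $\ell_c/z$. These statements hold at every instant, and their constants are optimal.

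For independent thresholds, the exponential law gives way to a power law on every cluster with an open gap. The exponent depends only on the lower edge of the threshold distribution. For a flat distribution, $\phi$ decays as $z^{-3}$.

Two questions remain open. First, the shape of the cluster itself depends on $C_a$. Equation (6) reduces the observed collapse of the profiles to a statement about the harmonic measure of these shapes, but we have not proved that statement, nor a lower bound on $\lambda$.

Second, Part B assumes, as Refs. [1,4] do, that the thresholds along the interface are an unbiased sample. Real growth removes low thresholds preferentially and may seal a gap against a wall. Equation (15) remains valid in that situation, but the tail will depend on which thresholds survive. Experiments in long, narrow cells could measure this effect.
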